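\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C (Main theorem)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Cs}{C^{\#}(s)}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Kinetic limit via Wiener chaoses]
{Kinetic limit in stochastic model for wave turbulence:
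a short proof via Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymov and Kuksin proved that for the damped/driven cubic NLS equation on a large
torus the energy spectrum of the second order truncation of solutions is close to
a solution of the damped/driven wave kinetic equation. We give a short
self-contained proof of this theorem. It splits the truncation into Wiener chaoses
and estimates them by the dispersive inequality. No diagram formalism, averaging
in time or asymptotic analysis of singular integrals is needed. The proof also
weakens the restriction on the period and gives an explicit dependence of the
error on the viscosity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}
Wave turbulence (WT) predicts that the energy spectrum of a weakly nonlinear wave
field in a large box obeys a kinetic equation, see \cite{ZLF,Naz}. We are
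concerned with the rigorous form of this prediction which was obtained by Dymov
and Kuksin in \cite{DK1}, and begin by recalling their model.
\smallskip

\noindent{\it Zakharov--L'vov setting.}
Let $d\ge2$, $L\ge1$, $0<\nu\le1/2$ and $\Z^d_L=L^{-1}\Z^d$. On the torus
$\R^d/L\Z^d$ consider the equation
\[
\partial_tu+i\Delta u-i\lambda\big(|u|^2-2\|u\|^2\big)u=-\nu\,\mathfrak Au
+\sqrt\nu\,L^{-d/2}\sum_{s\in\Z^d_L}b(s)\,\partial_t\beta_s\,
e^{2\pi is\cdot\mathbf x}.
\]
Here $\Delta$ and $\mathfrak A$ multiply $e^{2\pi is\cdot\mathbf x}$ by $-|s|^2$
and by $\ga_s$, and $\|u\|^2$ is the mean value of $|u|^2$. The real and imaginary
parts of the processes $\beta_s$ are independent standard Wiener processes. Of the
assumptions made in \cite{DK1} we keep only the following: $b$ is a real Schwartz
function on $\R^d$, and $s\mapsto\ga_s\ge1$ is a smooth function on $\R^d$, each
derivative of which grows at most polynomially.

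Put $\tau=\nu t$, $\rho=\lambda/\nu$ and
$u=L^{-d/2}\sum_s a_s\,e^{i\tau|s|^2/\nu+2\pi is\cdot\mathbf x}$. With a new
family of Wiener processes $\beta_s$ the equation becomes
\begin{equation}\label{eq}
\dot a_s+\ga_sa_s=i\rho L^{-d}\sum_{x,y\in\Z^d_L}\ka(x,y)\,
e^{-2i\tau x\cdot y/\nu}\,a_{s+x}a_{s+y}\bar a_{s+x+y}+b(s)\dot\beta_s,
\end{equation}
where $\ka(x,y)=1-\mathbf 1_{x=0}-\mathbf 1_{y=0}$. The value $\ka(0,0)=-1$
accounts for the diagonal term $-|a_s|^2a_s$. The initial condition is $a(-T)=0$
with $0<T\le\infty$. Throughout the paper
\begin{equation}\label{scale}
\rho=\sqrt{\eps/\nu},\qquad 0<\eps\le1,\qquad L\ge\nu^{-1-\delta},
\end{equation}
where $\delta>0$ is fixed. In \cite{DK1} it is assumed that
$L\ge\nu^{-2-\epsilon}$, $\epsilon>0$. This case is covered by \eqref{scale} with
$\delta=1$.
\smallskip

\noindent{\it Related works.}
The opposite order of limits, first $\nu\to0$ and then $L\to\infty$, is studied in
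\cite{DKMV}, and by means of cumulants in \cite{Dym}. It leads to a different
kinetic equation. Grande and Hani \cite{GH} treat exact solutions of the
damped/driven equation on times shorter than the kinetic time. For the NLS equation
without damping and force, the kinetic time was reached by Deng and Hani \cite{DH}.
The only earlier proof known to us of the theorem discussed below is the original
one, which consists of \cite{DK1} and its companion \cite{DK2}.

\subsection{The results}
Expand a solution of \eqref{eq} formally as $a=a^{(0)}+\rho a^{(1)}+\dots$. The
first term is the Gaussian process
$a^{(0)}_s(\tau)=b(s)\int_{-T}^\tau e^{-\ga_s(\tau-l)}d\beta_s(l)$, and
\begin{equation}\label{n}
n_s(\tau):=\EE|a_s^{(0)}(\tau)|^2=B_s\big(1-e^{-2\ga_s(\tau+T)}\big),\qquad
B_s=b(s)^2/\ga_s .
\end{equation}
The other terms are written out in \eqref{rec}. The {\it quasisolution} and its
{\it energy spectrum} are
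\[
A_s=a^{(0)}_s+\rho a_s^{(1)}+\rho^2a_s^{(2)},\qquad
\fn_s(\tau)=\fn_s(\tau;\nu,L)=\EE|A_s(\tau)|^2 .
\]

Let $\Sigma=\{(x,y)\in\R^{2d}\setminus\{0\}:x\cdot y=0\}$, and let $\mu$ be the
Euclidean volume element on $\Sigma$, divided by $\sqrt{|x|^2+|y|^2}$. Denote
$s_1=s+x$, $s_2=s+y$, $s_3=s+x+y$, and for a function $f$ on $\R^d$ write
$f_j=f(s_j)$, $f_s=f(s)$. The {\it wave kinetic integral} is
\begin{equation}\label{K}
K_s(f)=2\pi\int_\Sigma P(f)\,d\mu,\qquad
P(f)=f_1f_2f_3+f_1f_2f_s-f_1f_3f_s-f_2f_3f_s .
\end{equation}
The damped/driven wave kinetic equation (WKE) reads
\begin{equation}\label{wke}
\dot m_s=-2\ga_sm_s+\eps K_s(m)+2b(s)^2,\qquad m(-T)=0 .
\end{equation}
Its Duhamel form is
\begin{equation}\label{duh}
m=n+\eps\cD K(m),\qquad
(\cD f)_s(\tau)=\int_{-T}^\tau e^{-2\ga_s(\tau-l)}f_s(l)\,dl .
\end{equation}
For $T=\infty$ we understand \eqref{wke} as \eqref{duh}, and $m$ is its solution
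close to $n$. The notation $\Cs$, $|\cdot|_r$, $\cC_r$ is explained in
Section~\ref{s:not}.

\begin{thmA}
Under \eqref{scale}, for all $s\in\Z^d_L$ and $\tau\ge-T$,
\begin{equation}\label{A}
\big|\fn_s(\tau)-n_s(\tau)-\eps(\cD K(n))_s(\tau)\big|\le\Cs\,(\eps^2+\nu).
\end{equation}
There is a Schwartz function $\fn_s(\tau;\nu,\infty)$ of $s\in\R^d$ such that for
every $r$ we have $|\fn(\tau;\nu,L)-\fn(\tau;\nu,\infty)|_r\to0$ as $L\to\infty$.
It satisfies \eqref{A} on all of $\R^d$.
\end{thmA}

\begin{thmB}
If $r>d$, then $K$ maps $\cC_r$ to itself, $K(0)=0$, and
\[
|K(f)-K(f')|_r\le C_r\big(|f|_r+|f'|_r\big)^2|f-f'|_r .
\]
\end{thmB}

These two statements imply the following result.

\begin{thmC}
Assume \eqref{scale}. Then $\fn_s(\tau)\le\Cs$. For every $r$ there is $\eps_r>0$
such that for $0<\eps\le\eps_r$ the solution $m$ of \eqref{wke} exists and
\begin{equation}\label{C}
|\fn(\tau)-m(\tau)|_r\le C_r(\eps^2+\nu)\qquad\forall\,\tau\ge-T .
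\end{equation}
The limit $\fn_s(\tau;\nu,\infty)$ of the spectrum as $L\to\infty$ exists, is a
Schwartz function of $s\in\R^d$, and also satisfies \eqref{C}.
\end{thmC}

For $\nu\le\eps^2$ the r.h.s.\ of \eqref{C} is at most $2C_r\eps^2$. So we recover
Theorem~C of \cite{DK1}, with the explicit threshold $\nu_\eps(r)=\eps^2$.
\smallskip

\noindent{\it The method.}
The original proof bounds the terms of order $\rho^3$ and $\rho^4$ in $\fn_s$ by the
general theory of Feynman diagrams built in \cite{DK2}. It treats the term of order
$\rho^2$ by Krylov--Bogolyubov averaging of its increments, which in turn requires
asymptotics for singular integrals near $\Sigma$. We use none of this.

Once the sign of conjugation is regarded as a part of the wave number, $a^{(2)}$ is
a single quintic expression in $a^{(0)}$. Up to $O(L^{-d})$ it has three
components $V_1,V_3,V_5$, which belong to different Wiener chaoses. By positivity,
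only one pairing has to be examined in each $\EE|V_j|^2$. For $V_1$ and $V_5$ the
phase of this pairing is a sum of two independent forms $x\cdot y$. For $V_3$ the
phase is a sum of energies of pairs of waves with a common total momentum. This
also holds for the only term of order $\rho^3$. In every case the dispersive
inequality gives the required bound. The term of order $\rho^2$ is computed
exactly, and Fourier inversion turns it into $\cD K(n)$.
\smallskip

\noindent{\it Sources of the ideas.}
Integrals with phases quadratic in wave numbers and linear in times, and their
estimation by \eqref{disp}, come from \cite{DK1,DK2}. Formula \eqref{dis} and a
stronger form of Theorem~B are in \cite{DK1}; see also \cite{GIT}. We reprove what
we need of them. The end of Section~7 of \cite{DK1} points out that a direct
calculation of the $\rho^2$-term could replace the averaging, and in \cite{GH} the
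spectrum is likewise compared with the first iterate of the WKE. Splitting into
chaoses and bounding each by its non-symmetrised kernel is a standard device for
singular stochastic PDEs, see \cite{MWX}. For chaos expansions in WT see
\cite{HSZ}. The relation between dispersive decay and the measure $\mu$ is
discussed in \cite{FM}. The use of Poisson summation is also standard.

\subsection{Conclusions}

\noindent$\bullet$ The kinetic limit for quasisolutions follows from Wick's
formulas, Poisson summation and the Fourier transform of an imaginary Gaussian.
These textbook facts are the only results we quote.

\noindent$\bullet$ The limit holds already for $L\ge\nu^{-1-\delta}$, and one
argument serves all $d\ge2$.

\noindent$\bullet$ We do not recover the bounds of \cite{DK2} for terms of arbitrary
order, nor the finer asymptotic of $\EE|a^{(1)}_s|^2$ given in \cite{DK1}. They are
not a part of the main theorem. As in \cite{DK1}, nothing is claimed about exact
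solutions.

\subsection{Notation}\label{s:not}
We write $\lan s\ran=(1+|s|^2)^{1/2}$ and $|f|_r=\sup_s\lan s\ran^r|f(s)|$. The
supremum is over $\Z^d_L$ if $f$ is defined only there. By $\cC_r$ we denote the
space of continuous functions on $\R^d$ with $|f|_r<\infty$, and by $\cS$ the
Schwartz space. The symbol $\Cs$ stands for various positive functions with
$|C^\#|_r<\infty$ for all $r$. These functions and the positive constants
$c,C,C_r,\eps_r$ may depend on $d,b,\ga,\delta$, but not on $\nu,L,\eps,T,\tau$. For
a random variable $X$ we put $\|X\|=(\EE|X|^2)^{1/2}$.

\section{Decomposition of quasisolutions into Wiener chaoses}\label{s:chaos}

\subsection{Signed modes}
A {\it mode} is a vector $\zeta=\sigma(1,q)\in\Z\times\Z^d_L$ with {\it sign}
$\sigma=\sigma_\zeta=\pm1$ and {\it wave vector} $q$. We set
$a^{(k)}_\zeta=a^{(k)}_q$ if $\sigma=1$ and $a^{(k)}_\zeta=\bar a^{(k)}_q$ if
$\sigma=-1$. We also set
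\[
E_\zeta=\sigma|q|^2,\qquad\ga_\zeta=\ga_q,\qquad n_\zeta=n_q,\qquad
g_\zeta=a^{(0)}_\zeta .
\]
Then $E_{-\zeta}=-E_\zeta$ and $g_{-\zeta}=\bar g_\zeta$. By the Ito isometry,
\begin{equation}\label{cov}
\EE\,g_\zeta(l)\,g_{\zeta'}(l')=\mathbf 1_{\zeta+\zeta'=0}\;R_\zeta(l,l'),\qquad
R_\zeta(l,l')=e^{-\ga_\zeta|l-l'|}\,n_\zeta(\min(l,l')).
\end{equation}

If three modes $\zeta_1,\zeta_2,\zeta_3$ add up to a mode $\zeta=\sigma(1,q)$, then
exactly one of them has the sign $-\sigma$. Up to the three possible positions of
this mode, the triple is
\begin{equation}\label{triple}
\sigma(1,q+x),\qquad\sigma(1,q+y),\qquad-\sigma(1,q+x+y).
\end{equation}
To such a triple we attach two symmetric functions of $\zeta_1,\zeta_2,\zeta_3$:
\begin{equation}\label{kaom}
\begin{split}
\ka&=1-\#\{i<j:\ \zeta_i+\zeta_j=0\}=\ka(x,y),\\
\om&=E_{\zeta_1}+E_{\zeta_2}+E_{\zeta_3}-E_\zeta=-2\sigma\,x\cdot y .
\end{split}
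\end{equation}
Equating the powers of $\rho$ in \eqref{eq} and in its conjugate, for $k\ge1$ we get
\begin{equation}\label{rec}
a^{(k)}_\zeta(\tau)=\frac{i\sigma_\zeta}{3L^d}\int_{-T}^\tau e^{-\ga_\zeta(\tau-l)}
\sum_{\substack{k_1+k_2+k_3=k-1\\ \zeta_1+\zeta_2+\zeta_3=\zeta}}
\ka\,e^{il\om/\nu}
\big(a^{(k_1)}_{\zeta_1}a^{(k_2)}_{\zeta_2}a^{(k_3)}_{\zeta_3}\big)(l)\,dl .
\end{equation}

From now on we fix $\tau$ and $s$ and put $\xi=(1,s)$. Formula \eqref{rec} with
$k=1$ says that $a^{(1)}_s=\cU[g_1g_2g_3]$, where $g_j=g_{\xi_j}(l)$ and
\[
\cU[\,\cdot\,]=\frac{i}{3L^d}\int_{-T}^\tau dl\sum_{\xi_1+\xi_2+\xi_3=\xi}
\ka\,e^{-\ga_s(\tau-l)+il\om/\nu}\,[\,\cdot\,].
\]
For $k=2$ the three choices of $(k_1,k_2,k_3)$ contribute equally. So
$a^{(2)}_s=\cV[g_1g_2g_3g_4g_5]$, where now $g_j=g_{\xi_j}(l)$ for $j=1,2$,
$\,g_j=g_{\xi_j}(l')$ for $j=3,4,5$, and
\[
\cV[\,\cdot\,]=-\frac1{3L^{2d}}\iint dl\,dl'
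\sum_{\substack{\xi_1+\xi_2+\eta=\xi\\ \xi_3+\xi_4+\xi_5=\eta}}
\sigma_\eta\ka\ka'\,e^{-\ga_s(\tau-l)-\ga_\eta(l-l')+i(l\om+l'\om')/\nu}
\,[\,\cdot\,].
\]
Here and below $\iint dl\,dl'$ is taken over $-T\le l'\le l\le\tau$, and all
summation indices, including $\eta$, are modes. The functions $\ka,\om$ refer to
the triple $(\xi_1,\xi_2,\eta)$, and $\ka',\om'$ to $(\xi_3,\xi_4,\xi_5)$. The
kernel of $\cV$ is symmetric in $\xi_1,\xi_2$ and in $\xi_3,\xi_4,\xi_5$. Since
$\|g_q(l)\|^2\le B_q$, all these sums and integrals converge absolutely in
$L_2(\Omega)$.

\subsection{Wick products}
For centred jointly Gaussian complex variables $h_j,h'_j$ the Wick products have
the following two properties, see \cite[Chapter~3]{Jan}. Firstly,
\begin{equation}\label{W1}
h_1\cdots h_k=\sum_\Pi\ \prod_{\{i,j\}\in\Pi}\EE(h_ih_j)\ \
\wick{\prod_{j\text{ unpaired}}h_j}\,,
\end{equation}
where $\Pi$ runs over all sets of disjoint pairs in $\{1,\dots,k\}$. Secondly, Wick
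products of different degrees are orthogonal, and
\begin{equation}\label{W2}
\EE\big(\wick{h_1\cdots h_k}\ \overline{\wick{h'_1\cdots h'_k}}\big)
=\sum_{\pi\in S_k}\prod_{j=1}^k\EE\,h_j\bar h'_{\pi(j)} .
\end{equation}

Let $X$ be a sum or an integral of Wick products $\wick{h_1\cdots h_k}$ with
deterministic coefficients. Let $f\in L_2(\Omega)^{\otimes k}$ be the same
combination of the tensors $h_1\otimes\dots\otimes h_k$. By \eqref{W2},
$\EE|X|^2=\sum_\pi\lan f,\pi f\ran$, where $\pi$ acts by permuting the factors. This
action is unitary, so
\begin{equation}\label{W3}
\EE|X|^2\le k!\,\lan f,f\ran .
\end{equation}
We call $\lan f,f\ran$, that is the contribution of $\pi=\mathrm{id}$, the
{\it parallel term} of $\EE|X|^2$.

\subsection{The four components}
Define
\begin{align*}
U&=\cU[\wick{g_1g_2g_3}], &
V_3&=6\,\cV[\EE(g_2g_3)\,\wick{g_1g_4g_5}],\\
V_5&=\cV[\wick{g_1g_2g_3g_4g_5}], &
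V_1&=6\,\cV[\EE(g_2g_3)\,\EE(g_1g_4)\,g_5].
\end{align*}

\begin{lemma}\label{l:dec}
$\ \|a^{(1)}_s-U\|+\|a^{(2)}_s-V_1-V_3-V_5\|\le\Cs L^{-d}$.
\end{lemma}

The lemma expresses the fact that $\ka$ almost forbids pairings inside a triple. It
is proved in Section~\ref{s:dec}. By \eqref{cov}, in $V_3$ we have $\xi_3=-\xi_2$,
so its two triples are
\begin{equation}\label{t3}
(\xi_1,\ \xi_2,\ \xi-\xi_1-\xi_2)\quad\text{and}\quad
(-\xi_2,\ \xi_4,\ \xi-\xi_1-\xi_4).
\end{equation}
In $V_1$ we also have $\xi_4=-\xi_1$, so that
\begin{equation}\label{t1}
(\xi_3,\xi_4,\xi_5)=(-\xi_2,-\xi_1,\xi),\qquad\ka'=\ka,\qquad\om'=-\om .
\end{equation}

Consider the approximate quasisolution
$A'_s=g_s(\tau)+\rho U+\rho^2(V_1+V_3+V_5)$. Different chaoses are orthogonal,
hence
\begin{equation}\label{exp}
\EE|A'_s|^2=n_s+\rho^2Y_s+2\rho^3\Re\EE V_3\bar U
+\rho^4\sum_{j=1,3,5}\EE|V_j|^2,
\end{equation}
where $Y_s=\EE|U|^2+2\Re\EE V_1\bar g_s(\tau)$.

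\section{Limiting behaviour of the correlations}\label{s:corr}

\subsection{From sums to integrals}
Let $\EE X\bar X'$ be one of the six correlations which enter \eqref{exp} with a
positive power of $\rho$. Expand it by \eqref{W2}, and fix a permutation and the
signs of all modes. Let $\bl\in\R^k$, $2\le k\le4$, be the vector of time variables
of $X$ and $X'$, and put $\bl-\tau=(l_1-\tau,\dots,l_k-\tau)$. We claim that the
resulting term has the form
\begin{equation}\label{S}
S_s=\int_{\R^k}d\bl\ L^{-kd}\sum_{z\in(\Z^d_L)^k}
\chi(s,z)\,F(\bl,s,z)\,e^{i\Phi(\bl,s,z)/\nu},
\end{equation}
where $F$ and $\Phi$ do not depend on $\nu,L$ and
\begin{enumerate}
\item[(i)] each Schwartz seminorm of $F(\bl,\cdot,\cdot)$ is at most
$Ce^{-c|\bl-\tau|}$;
\item[(ii)] $\Phi$ is a real quadratic form in $(s,z)$, linear in $\bl-\tau$;
\item[(iii)] $|\chi|\le1$, and $\chi=1$ outside a fixed finite union of sets
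$\{\alpha_0s+\sum\alpha_jz_j=0\}$ with $(\alpha_1,\dots,\alpha_k)\ne0$.
\end{enumerate}

Indeed, the unpaired modes of $X$ are constrained only by the condition that their
sum is $\xi$, and \eqref{cov} identifies them with those of $X'$. For $z$ we take
the wave vectors of all but one of them, together with one wave vector for each
pair contracted inside $X$ or $X'$. This makes $k$ vectors.

The function $F$ vanishes outside the domain of integration. Inside it, $F$ is a
constant times the damping exponentials and $k+1$ covariances $R$. The covariances
are bounded in $\cS(\R^d)$, and their wave vectors are linear coordinates on the
$(s,z)$-space. The exponentials satisfy
\begin{equation}\label{damp}
|\partial_q^\alpha e^{-\ga_qt}|\le C_\alpha\lan q\ran^{C_\alpha}e^{-t/2},
\qquad t\ge0 .
\end{equation}
This gives (i). The phase $\Phi$ is linear in $\bl$. When all times equal $\tau$,
the phases of $X$ and $X'$ both equal $\tau(\sum E_{\xi_j}-E_\xi)$, where the sum is
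over the unpaired modes. So then $\Phi=0$, which gives (ii). Finally, $\chi$ is a
product of factors $\ka$, and $\ka=1$ unless two modes of a triple are opposite. In
each triple the sum of any two modes depends on $z$ non-trivially. This is clear for
$U$ and $V_5$, and is seen from \eqref{t3}, \eqref{t1} for $V_3$ and $V_1$. This
gives (iii).

To the sum $S_s$ we associate the integral
\[
I_s=\int_{\R^k}J\,d\bl,\qquad J=\int_{\R^{kd}}F\,e^{i\Phi/\nu}\,dz .
\]
It does not depend on $L$. Differentiating under the integral sign and using (i)
and (ii), we see that it is a Schwartz function of $s\in\R^d$.

\begin{lemma}\label{l:sum}
For every integer $M>4d$,
\[
|S_s-I_s|\le C_M^\#(s)\big(L^{-d}+(\nu L)^{-M}\big).
\]
In particular, $|S_s-I_s|\le\Cs\nu^2$ under \eqref{scale}.
\end{lemma}

\begin{proof}
Each relation in (iii) determines one vector $z_j$ in terms of the others. So by (i),
replacing $\chi$ by $1$ changes $S_s$ by at most $\Cs L^{-d}$. Let
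$G=Fe^{i\Phi/\nu}$. By the Poisson summation formula,
\[
L^{-kd}\sum_zG-J=\sum_{0\ne w\in L\Z^{kd}}\int G\,e^{-2\pi iw\cdot z}\,dz .
\]
Integrate by parts $M$ times in the direction of $w$. By (i) and (ii), the $w$-th
term is at most $C_M^\#(s)(\nu|w|)^{-M}e^{-c|\bl-\tau|}$. Summing over $w$ and
integrating in $\bl$ we get the first assertion. For the second one we use
$L^{-d}\le\nu^2$ and take $M\ge2/\delta$.
\end{proof}

\subsection{The dispersive inequality}
Let $Q$ be a real symmetric non-degenerate matrix. The Fourier transform of
$e^{iz\cdot Qz}$ is a function of constant modulus $C|\det Q|^{-1/2}$, see
\cite[Theorem~7.6.1]{Hor}. So for any $\phi\in\cS$ and any real vector $w$,
Parseval's identity gives
\begin{equation}\label{disp}
\Big|\int\phi(z)\,e^{i(z\cdot Qz+w\cdot z)}\,dz\Big|
\le C|\det Q|^{-1/2}\,\|\hat\phi\|_{L_1}.
\end{equation}
For instance, on $\R^{2d}$ the form $2t\,x\cdot y$ has
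$|\det Q|^{-1/2}=|t|^{-d}$.

We write $J\lesssim\Lambda$ if $|J|\le\Cs e^{-c|\bl-\tau|}\Lambda$. By (i),
$J\lesssim1$. We shall apply \eqref{disp} to $J$ in some of the variables $z$, and
then integrate absolutely in the other ones. Since $\|\hat\phi\|_{L_1}$ is
controlled by Schwartz seminorms of $\phi$, by (i) this gives
$J\lesssim|\det Q|^{-1/2}$. Here $Q$ is the quadratic part of $\Phi/\nu$ in the
chosen variables.

Now let $\nu t_1,\dots,\nu t_N$ be linearly independent differences of the time
variables, and let $0<\alpha\ne1$. We complete these differences to linear
coordinates on the space of vectors $\bl-\tau$. Since
$\int_\R e^{-c|h|}\lan h/\nu\ran^{-\alpha}dh\le C\nu^{\min(\alpha,1)}$, we find that
\begin{equation}\label{time}
J\lesssim\prod_{j=1}^N\lan t_j\ran^{-\alpha}\quad\Longrightarrow\quad
|I_s|\le\Cs\,\nu^{N\min(\alpha,1)} .
\end{equation}

\subsection{Terms of order $\rho^3$ and $\rho^4$}

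\begin{proposition}\label{p:rem}
Under \eqref{scale},
\[
\EE|V_j|^2\le\Cs\nu^2\quad(j=1,3,5),\qquad|\EE V_3\bar U|\le\Cs\nu^{7/4}.
\]
\end{proposition}

\begin{proof}
By \eqref{W3}, in $\EE|V_j|^2$ it is enough to bound the parallel term. We fix the
signs of the modes and, by Lemma~\ref{l:sum}, replace the sum by the integral. The
variables of the second factor carry a tilde.
\smallskip

\noindent{\it Step 1: $V_5$ and $V_1$.}
In the parallel term of $\EE|V_5|^2$ we have $\tilde\xi_j=\xi_j$ for all $j$. For
$V_1$ we use \eqref{t1}. So the two phases are
\[
\Phi=(l-\tilde l)\,\om+(l'-\tilde l')\,\om'\qquad\text{and}\qquad
\Phi=(l-l')\,\om-(\tilde l-\tilde l')\,\tilde\om .
\]
In each case two triples appear, and we take their parameters $(x,y)$ and
$(x',y')$ from \eqref{triple} as the variables of integration. By \eqref{kaom},
\[
\Phi/\nu=\pm2t_1\,x\cdot y\pm2t_2\,x'\cdot y',
\]
where $\nu t_1,\nu t_2$ are the two differences of times above. Applying
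\eqref{disp} in the pairs of variables for which $|t_j|\ge1$, we get
$J\lesssim\lan t_1\ran^{-d}\lan t_2\ran^{-d}$. As $d\ge2$, \eqref{time} gives the
bound $\Cs\nu^2$.
\smallskip

\noindent{\it Step 2: the phases which involve $V_3$.}
In $V_3$ three pairs of modes have the same sum,
\[
\theta:=\xi+(-\xi_1)=\xi_2+\eta=\xi_4+\xi_5 .
\]
Let $H(\zeta)=E_\zeta+E_{\theta-\zeta}$ be the energy of the pair
$(\zeta,\theta-\zeta)$. Then
\[
\om=H(\xi_2)-H(\xi),\qquad\om'=H(\xi_4)-H(\xi_2).
\]
In $\EE V_3\bar U$ the triple of $U$ is a permutation of $(\xi_1,\xi_4,\xi_5)$, so
$\tilde\om=H(\xi_4)-H(\xi)$ and
\[
\Phi=(\tilde l-l)H(\xi)+(l-l')H(\xi_2)+(l'-\tilde l)H(\xi_4).
\]
In the parallel term of $\EE|V_3|^2$ we have $\tilde\xi_j=\xi_j$ for $j=1,4,5$. So
the two factors have the same $\theta$, and
\[
\Phi=(\tilde l-l)H(\xi)+(l-l')H(\xi_2)+(l'-\tilde l')H(\xi_4)
+(\tilde l'-\tilde l)H(\tilde\xi_2).
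\]
Thus in both cases
\[
\Phi/\nu=t_0H(\xi)+\sum_{j=1}^Nt_jH(\zeta_j),
\]
with $N=2$ in the first case and $N=3$ in the second. Here $\nu t_1,\dots,\nu t_N$
are linearly independent differences of times. Write $\theta=(\theta_0,p)$ and
$\zeta_j=(\sigma_j,q_j)$. Then $\theta_0\in\{0,2\}$, and we may take
$p,q_1,\dots,q_N$ as the variables of integration.
\smallskip

\noindent{\it Step 3: the estimate.}
If $\theta_0=2$, then all $\sigma_j=1$ and $H(\zeta_j)=|q_j|^2+|p-q_j|^2$. We apply
\eqref{disp} in those $q_j$ for which $|t_j|\ge1$, and get
$J\lesssim\prod_j\lan t_j\ran^{-d/2}$.

If $\theta_0=0$, then $H(\zeta_j)=\sigma_j(2p\cdot q_j-|p|^2)$ and
$H(\xi)=2p\cdot s-|p|^2$. Choose $j\ge1$ with the largest $|t_j|$. In the variables
$(p,q_j)$ the quadratic part of $\Phi/\nu$ is
$\vartheta|p|^2+2\sigma_jt_j\,p\cdot q_j$ for some real $\vartheta$. Its determinant
has modulus $|t_j|^{2d}$, whatever $\vartheta$ is. Hence
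$J\lesssim\lan t_j\ran^{-d}$.

Since $d\ge2$ and $N\ge2$, for both values of $\theta_0$ we obtain
\[
J\lesssim\prod_{j=1}^N\lan t_j\ran^{-2/N}.
\]
For $N=3$, \eqref{time} with $\alpha=2/3$ gives $\Cs\nu^2$. For $N=2$ we lower the
exponent $1$ to $\alpha=7/8$ and get $\Cs\nu^{7/4}$.
\end{proof}

\section{The wave kinetic integral and equation}\label{s:kin}

We need two classical descriptions of the measure $\mu$. They are verified in
Section~\ref{s:mu}.

\begin{lemma}\label{l:mu}
Let $x^\perp$ be the hyperplane orthogonal to $x$, with its Lebesgue measure. For
any Borel function $F$, non-negative or $\mu$-integrable,
\begin{equation}\label{dis}
\int_\Sigma F\,d\mu=\int_{\R^d}\frac{dx}{|x|}\int_{x^\perp}F(x,y)\,dy .
\end{equation}
If $F\in\cS(\R^{2d})$, then
\begin{equation}\label{fou}
4\int_0^\infty dt\int_{\R^{2d}}F\cos(2t\,x\cdot y)\,dx\,dy
=2\pi\int_\Sigma F\,d\mu .
\end{equation}
\end{lemma}

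\begin{proof}[Proof of Theorem B]
We first show that for distinct $i,j\in\{1,2,3\}$,
\begin{equation}\label{two}
\int_\Sigma\lan s_i\ran^{-r}\lan s_j\ran^{-r}d\mu\le C_r\qquad\forall\,s\in\R^d .
\end{equation}
By the symmetry $x\leftrightarrow y$ we may assume that $i=1$. Use \eqref{dis}. The
inner integral of $\lan s_j\ran^{-r}$ is an integral over an affine hyperplane, so
it is at most $C_r$. What remains is
\[
\int|x|^{-1}\lan s+x\ran^{-r}dx\le\int_{|x|\le1}|x|^{-1}dx+\int\lan x\ran^{-r}dx
<\infty .
\]

Now let the three factors of a monomial in $P$ have norms $|\cdot|_r\le1$. If one of
them is evaluated at $s$, then by \eqref{two} the integral of the monomial is at
most $C_r\lan s\ran^{-r}$. For the remaining monomial we note that
$|s_1|^2+|s_2|^2=|s_3|^2+|s|^2$ on $\Sigma$. Hence
\[
\lan s_1\ran^{-r}\lan s_2\ran^{-r}\lan s_3\ran^{-r}\le
C_r\lan s\ran^{-r}\big(\lan s_1\ran^{-r}+\lan s_2\ran^{-r}\big)\lan s_3\ran^{-r},
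\]
and \eqref{two} gives the same bound. The integrals are continuous in $s$ by
dominated convergence, since each weight changes by a bounded factor when $s$
varies in a unit ball. So $K$ is the diagonal of a bounded trilinear map on $\cC_r$,
and the theorem follows.
\end{proof}

Let $X_r$ be the space of continuous real functions of $\tau\ge-T$ and $s\in\R^d$
with finite norm $\|f\|_r=\sup_\tau|f(\tau)|_r$. Then $\|n\|_r\le C_r$ and
$\|\cD f\|_r\le\frac12\|f\|_r$. For $r>d$ the operator $K$ acts in $X_r$, again by
dominated convergence, and obeys there the estimate of Theorem~B. In particular,
\begin{equation}\label{DK}
|(\cD K(n))_s(\tau)|\le\Cs .
\end{equation}

\begin{proposition}\label{p:wke}
Let $r>d$ and let $\eps\le\eps_r$, where $\eps_r$ is small enough. Then \eqref{duh}
has a unique solution $m\in X_r$ with $\|m-n\|_r\le1$, and
\begin{equation}\label{it}
\|m-n-\eps\cD K(n)\|_r\le C_r\eps^2 .
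\end{equation}
\end{proposition}

\begin{proof}
By Theorem~B, for small $\eps$ the map $m\mapsto n+\eps\cD K(m)$ is a contraction of
the ball $\{\|m-n\|_r\le1\}$. Its fixed point satisfies $\|m-n\|_r\le C_r\eps$. The
l.h.s.\ of \eqref{it} equals $\eps\|\cD(K(m)-K(n))\|_r$, so it is at most
$C_r\eps^2$.
\end{proof}

The balls in this proof are nested, so $m$ does not depend on $r$. If $T<\infty$,
then Gronwall's lemma shows that $m$ is the only solution of \eqref{wke} in the
whole space $X_r$.

\section{Energy spectra of quasisolutions}\label{s:end}

\subsection{The term of order $\rho^2$}

\begin{proposition}\label{p:main}
Under \eqref{scale}, $\ |Y_s-\nu(\cD K(n))_s(\tau)|\le\Cs\nu^{3/2}$.
\end{proposition}

\begin{proof}
For a triple of modes with the sum $\xi$ put
\[
\Gamma=\ga_s+\ga_{s_1}+\ga_{s_2}+\ga_{s_3},\qquad
W=e^{-2\ga_s(\tau-l)-\Gamma(l-l')}\cos\big((l-l')\om/\nu\big),
\]
where $s_1,s_2,s_3$ are the wave vectors in \eqref{triple} with $q=s$. In
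$\EE|U|^2$ the six permutations in \eqref{W2} contribute equally, and the two
orderings of the times give conjugate terms. Using \eqref{cov}, and also \eqref{t1}
for $V_1$, we find
\begin{align*}
\EE|U|^2&=\frac43\,L^{-2d}\iint dl\,dl'\sum_{\xi_1+\xi_2+\xi_3=\xi}
\ka^2\,W\,(n_{\xi_1}n_{\xi_2}n_{\xi_3})(l'),\\
2\Re\EE V_1\bar g_s(\tau)&=-4L^{-2d}\iint dl\,dl'\sum_{\xi_1+\xi_2+\eta=\xi}
\sigma_\eta\,\ka^2\,W\,(n_{\xi_1}n_{\xi_2}n_s)(l').
\end{align*}
Now we sum over the three positions of the negative mode. The first line gives
$4n_1n_2n_3$. The second line gives $4n_1n_2n_s$ when $\eta$ is negative. Otherwise,
using the symmetry $x\leftrightarrow y$, it gives $-4(n_1n_3n_s+n_2n_3n_s)$. So we
have the exact formula
\[
Y_s=4\iint dl\,dl'\ L^{-2d}\sum_{x,y\in\Z^d_L}\ka^2\,W\,P(n(l')).
\]

By Lemma~\ref{l:sum} we may pass to the integral at the cost of $\Cs\nu^2$. Extend
$n$ by zero to times before $-T$, and substitute $l'=l-\nu t$. The integral becomes
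\begin{equation}\label{Y}
\nu\int_{-T}^\tau dl\,e^{-2\ga_s(\tau-l)}\cdot
4\int_0^\infty dt\int G_{l,\nu t}\,\cos(2t\,x\cdot y)\,dx\,dy,
\end{equation}
where $G_{l,h}(s,x,y)=e^{-h\Gamma}P(n(l-h))$.

By \eqref{n}, the curve $l\mapsto n(l)$ is bounded and Lipschitz in every seminorm
of $\cS(\R^d)$, uniformly in $T$. Any three of the vectors $s,s_1,s_2,s_3$ are
coordinates on $\R^{3d}$. Together with \eqref{damp} this shows that every seminorm
of $G_{l,h}-G_{l,0}$ in $\cS(\R^{3d})$ is at most $C\min(1,h)\le C\sqrt h$. So by
\eqref{disp}, replacing $G_{l,\nu t}$ by $G_{l,0}=P(n(l))$ changes \eqref{Y} by at
most
\[
\Cs\,\nu\int_0^\infty\sqrt{\nu t}\,\lan t\ran^{-d}\,dt\le C_1^\#(s)\,\nu^{3/2}.
\]
After this replacement, \eqref{Y} equals $\nu(\cD K(n))_s(\tau)$ by \eqref{fou} and
\eqref{K}.
\end{proof}

\subsection{Proof of Theorem A}
Insert Propositions~\ref{p:rem} and~\ref{p:main} in \eqref{exp}. As
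$\rho^2=\eps/\nu$, we get
\[
\big|\EE|A'_s|^2-n_s-\eps(\cD K(n))_s\big|
\le\Cs\big(\eps\nu^{1/2}+\eps^{3/2}\nu^{1/4}+\eps^2\big).
\]
By Young's inequality the last bracket is at most $3(\eps^2+\nu)$. In view of
\eqref{DK} it follows that $\|A'_s\|\le\Cs$. By Lemma~\ref{l:dec},
$\|A_s-A'_s\|\le\Cs\nu^{-1}L^{-d}$. Since $\nu^{-1}L^{-d}\le\nu$, we obtain
\begin{equation}\label{AA}
\big|\fn_s-\EE|A'_s|^2\big|\le\Cs\,\nu^{-1}L^{-d}\le\Cs\,\nu ,
\end{equation}
and \eqref{A} is proved.

Define $\fn_s(\tau;\nu,\infty)$ by replacing each sum $S_s$ in the r.h.s.\ of
\eqref{exp} with its integral $I_s$. This is a Schwartz function of $s$. By
\eqref{AA} and Lemma~\ref{l:sum} with $M=4d+1$,
\[
|\fn_s(\tau;\nu,L)-\fn_s(\tau;\nu,\infty)|
\le\Cs\,\nu^{-2}\big(L^{-d}+(\nu L)^{-M}\big),\qquad s\in\Z^d_L .
\]
For fixed $\nu$ the r.h.s.\ tends to zero in every norm $|\cdot|_r$ as
$L\to\infty$. Finally, for any $s\in\R^d$ choose points $s_L\in\Z^d_L$ converging to
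$s$, and pass to the limit in \eqref{A}. By continuity, $\fn_s(\tau;\nu,\infty)$
satisfies \eqref{A} as well. \qed

\subsection{Proof of Theorem C}
The bound $\fn_s\le\Cs$ follows from \eqref{A} and \eqref{DK}. The norms
$|\cdot|_r$ increase with $r$, so in \eqref{C} we may assume that $r>d$. Then
\eqref{C} is the sum of \eqref{A} and \eqref{it}, both for finite $L$ and for
$L=\infty$. The remaining assertions are contained in Theorem~A. \qed

\section{Addenda}

\subsection{Proof of Lemma \ref{l:dec}}\label{s:dec}
Apply \eqref{W1} under the signs $\cU$ and $\cV$. Call a pair of indices {\it inner}
if it lies in one triple. For $\cU$ every pair is inner. For $\cV$ the inner pairs
are $\{1,2\}$ and the pairs in $\{3,4,5\}$. The empty set $\Pi$ gives $U$ and $V_5$.
For $\cV$ there are twelve other sets $\Pi$ without inner pairs: six consist of one
pair and six of two pairs. By the symmetry of the kernel they give $V_3$ and $V_1$.

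It remains to bound a term in which $\Pi$ contains an inner pair. By \eqref{cov} the
two modes of this pair are opposite. So $x=0$ or $y=0$ in the corresponding triple
\eqref{triple}, and then $\ka(x,y)\ne0$ only if $x=y=0$. Thus the summation over the
parameters of this triple disappears. For $\cU$ the norm of what is left is at most
$CL^{-d}B_s^{3/2}$.

For $\cV$ we are left with $L^{-2d}$ times a sum over the three other modes, which
add up to $\xi$. Its coefficients are bounded by $Ce^{-(\tau-l')}$, which is
integrable in $(l,l')$. Write these three modes as in \eqref{triple} with $q=s$. If
they are unpaired, then \eqref{W3} and \eqref{cov} bound the second moment of the
term by
\[
CL^{-4d}\sum_{x,y}B_{s+x}B_{s+y}B_{s+x+y}\le\Cs L^{-2d}.
\]
If two of them are paired, then $x=0$ or $y=0$. In this case the triangle inequality
bounds the norm of the term by
\[
CL^{-2d}\sum_xB_{s+x}B_s^{1/2}\le\Cs L^{-d}.
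\]
The lemma is proved. \qed

\subsection{Proof of Lemma \ref{l:mu}}\label{s:mu}
Write $y=(y^1,\bar y)$, and let $x^1$ be the first coordinate of $x$. The set
$\Sigma\cap\{x^1=0\}$ has zero measure in $\Sigma$. Outside it, $\Sigma$ is a graph
over $(x,\bar y)$ with the volume element
$\sqrt{|x|^2+|y|^2}\;|x^1|^{-1}dx\,d\bar y$. So $d\mu=|x^1|^{-1}dx\,d\bar y$. The
hyperplane $x^\perp$ is a graph over $\bar y$ with the volume element
$|x|\,|x^1|^{-1}d\bar y$. This proves \eqref{dis}.

For $F\in\cS(\R^{2d})$ put
\[
\psi(h)=\int_{\R^d}\frac{dx}{|x|}\int_{x^\perp}F\big(x,\,y+hx/|x|^2\big)\,dy .
\]
Since $|y+hx/|x|^2|\ge|y|$ and $|x|^{-1}$ is locally integrable, $\psi$ is
continuous. By Fubini's theorem $\psi\in L_1(\R)$ and
\[
\int_{\R^{2d}}F\,e^{it\,x\cdot y}\,dx\,dy=\int_\R\psi(h)\,e^{ith}\,dh .
\]
By \eqref{disp} this function of $t$ is $O(\lan t\ran^{-d})$, so it is integrable.
Its integral over $t\in\R$ is the l.h.s.\ of \eqref{fou}. By the Fourier inversion
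formula this integral equals $2\pi\psi(0)$, which by \eqref{dis} is the r.h.s.\ of
\eqref{fou}. \qed

\end{document}
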